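\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\covol}{covol}

\begin{document}

\title{Irrationality Exponent, Successive Minima\\ and Kolmogorov Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Becher, Reimann and Slaman showed that a real number of irrationality exponent $a$ can have any effective Hausdorff dimension in $[0,2/a]$. We replace these two numbers by the functions behind them, the successive minima at time $t$ and the Kolmogorov complexity at precision $2^{-t}$, and we determine which pairs of functions occur. We do so for real numbers and for real matrices of every size. The description is accurate to $O(\sqrt t)$, and we find the optimal trade-off between its two error terms. Each possible pair is realized by all the points of a Cantor-like set. In particular, there is a real number with irrationality exponent $a$, effective Hausdorff dimension $b$ and effective packing dimension $c$ exactly when $b\le 2c/a$.

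\medskip
\textbf{Keywords:} Diophantine approximation, Parametric Geometry of Numbers, Cantor Sets, Effective Dimension

\textbf{Mathematics Subject Classification (2020):} 11J82, 11J83, 11J13, 03D32
\end{abstract}

The irrationality exponent of a real number $x$ measures how much of $x$ can be captured by a fraction. It is the least upper bound of those $z$ for which $0<|x-p/q|<q^{-z}$ has infinitely many solutions. For $a\ge2$, the numbers with exponent at least $a$ form a set of Hausdorff dimension $2/a$, by Jarn\'{\i}k~\cite{Jar} and Besicovitch~\cite{Bes}. So do the numbers with exponent exactly $a$, by G\"uting~\cite{Gut}.

Effective dimension, due to Lutz~\cite{Lut}, allows programs in place of fractions. Let $K$ be prefix-free Kolmogorov complexity (see~\cite{DH}). For a point $x$ of a Euclidean space, let $K_t(x)$ be the least complexity of a rational point within distance $2^{-t}$ of $x$. The effective Hausdorff and packing dimensions of $x$ are \cite{May,AHLM,LL}
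\[
\dim(x)=\liminf_{t\to\infty}K_t(x)/t,\qquad \Dim(x)=\limsup_{t\to\infty}K_t(x)/t .
\]
We write $\dim_H$ and $\dim_P$ for the classical Hausdorff and packing dimensions of sets. A set is \emph{Cantor-like} if it is the intersection of a decreasing sequence of sets $E_j$, where $E_j$ is a finite union of disjoint closed balls of one radius, the radii tend to zero, and all balls of $E_j$ contain equally many balls of $E_{j+1}$. Its \emph{uniform measure} gives equal mass to the balls of each level.

Calude and Staiger~\cite{CS} observed that $\dim(x)\le 2/a$ when $x$ has exponent $a$. Becher, Reimann and Slaman~\cite{BRS} proved that there is no other relation between these two numbers. Given $b\in[0,2/a]$, they built a Cantor-like set of Hausdorff dimension $b$ in which almost every point has exponent $a$, and one in which almost every point has exponent $a$ and effective Hausdorff dimension $b$. Recently, Miao~\cite{Mia} separated the numbers of exponent at least $a>2$ from those of effective dimension at most $2/a$ by a gauge function. Our first result shows that a further relation appears once packing dimension is taken into account, and that it is the only one.

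\begin{theorem}\label{reals}
Let $a\in[2,\infty]$ and $b,c\in[0,1]$. There is a real number $x$ with irrationality exponent $a$, $\dim(x)=b$ and $\Dim(x)=c$ if and only if $b\le 2c/a$. In that case there is a perfect Cantor-like set $E$ with $\dim_HE=b$ and $\dim_PE=c$ all of whose elements have these three properties.
\end{theorem}

Exponents and dimensions record only limits. The full question is how the quality of rational approximation and the complexity can vary together from scale to scale. We answer it for any system of $m$ linear forms in $n$ variables. Let $d=m+n$, and let all logarithms be to base~$2$. For a real $m\times n$ matrix $A$ and $(p,q)\in\R^m\times\R^n$, put
\[
u_A(p,q)=(p+Aq,q),\qquad g_t(p,q)=(2^tp,q).
\]
Let $h_A(t)=(h_1(t),\dots,h_d(t))$ list the logarithms of the successive minima of the lattice $g_tu_A\Z^d$. This function determines the usual exponents of $A$. For example, let $\omega(A)$ be the supremum of those $z$ for which $|p+Aq|\le|q|^{-z}$ has infinitely many integer solutions with $q\neq0$. Then
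\begin{equation}\label{dani}
\liminf_{t\to\infty}h_1(t)/t=1/(1+\omega(A)).
\end{equation}
The irrationality exponent of an irrational number $x$ is $1+\omega(x)$.

A \emph{template} is a map $f=(f_1,\dots,f_d)$ on $[0,\infty)$ whose components $f_1\le\dots\le f_d$ are non-decreasing and $1$-Lipschitz, and whose sums $F_k=f_1+\dots+f_k$ satisfy two conditions. First, $F_d(t)=mt$. Second, on each interval where $f_k<f_{k+1}$, the function $F_k$ is convex and piecewise linear with integer slopes. We put $F_0=0$ and write $F_k'$ for the right derivative. Extending work of Schmidt and Summerer~\cite{SS} and Roy~\cite{Roy}, Das, Fishman, Simmons and Urba\'nski proved that \emph{for every $A$ there is a template $f$ with $h_A=f+O(1)$}. This is \cite[Theorem~4.2(i)]{DFSU}, after a linear change of variables. They also proved the converse. Their variational principle computes the classical dimensions of the set of all matrices that stay boundedly close to some template in a family closed under bounded perturbations.

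A \emph{pattern} $(Z,s)$ consists of a set $Z=\{0=k_0<\dots<k_r=d\}$ of integers and of integers $(s_k)_{k\in Z}$, with $s_0=0$ and $s_d=m$, such that the numbers $m_i=s_{k_i}-s_{k_{i-1}}$ and $n_i=k_i-k_{i-1}-m_i$ are non-negative. Its \emph{rate} is $\delta(Z,s)=\sum_{i\le j}m_in_j$. The pattern of a template $f$ at time $t$ and resolution $x\ge0$ is
\[
Z=\{0,d\}\cup\{k: f_{k+1}(t)-f_k(t)>x\},\qquad s_k=F_k'(t+x).
\]
This is a pattern because the gaps in question stay open on $[t,t+x]$. We denote its rate by $\delta_f(t,x)$. The number $\delta_f(t,0)$ is the contraction rate of~\cite{DFSU}, and $\delta_f(t,x)\ge\delta_f(t,0)$.

A \emph{tolerance} is a concave function $\rho$ on $[0,\infty)$ with $1\le\rho(t)\le\sqrt{1+t}$. We put
\[
\rho^*(t)=1+\int_0^t\frac{dx}{\rho(x)} .
\]
Then $\rho^*(t)\ge\sqrt{1+t}$, and $\rho^*(t)=o(t)$ if $\rho$ is unbounded. A Lipschitz function $\kappa$ with $\kappa(0)=0$ is \emph{admissible} for $f$ and $\rho$ if
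\[
0\le\kappa'(t)\le\delta_f(t,\rho(t))\quad\text{for almost every }t.
\]
Our main result, Theorems~\ref{realize} and~\ref{converse}, is that the admissible functions are exactly the possible complexities. None of $f$, $\rho$ and $\kappa$ is assumed to be computable.

\begin{theorem}\label{realize}
Let $f$ be a template, $\rho$ a tolerance and $\kappa$ admissible for them. There is a Cantor-like set $E$ of $m\times n$ matrices, with uniform measure $\mu$, such that for every $A\in E$ and every $t\ge0$,
\begin{gather*}
h_A(t)=f(t)+O(\rho(t)),\qquad K_t(A)=\kappa(t)+O(\rho^*(t)),\\
-\log\mu\{A':|A'-A|\le2^{-t}\}=\kappa(t)+O(\rho^*(t)).
\end{gather*}
The constants depend only on $d$ and $f(0)$. If $\rho$ is unbounded, then for every $A\in E$,
\[
\dim_HE=\dim(A)=\liminf_{t\to\infty}\kappa(t)/t,\qquad \dim_PE=\Dim(A)=\limsup_{t\to\infty}\kappa(t)/t .
\]
\end{theorem}

\begin{theorem}\label{converse}
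Let $A$ be any $m\times n$ matrix, $f$ a template with $h_A=f+O(1)$, and $\rho$ a tolerance. Then $K_t(A)=\kappa(t)+O(\rho^*(t))$ for some $\kappa$ that is admissible for $f$ and $\rho$.
\end{theorem}

For $\rho(t)=\sqrt{1+t}$ all the errors are of order $\sqrt t$. At the other extreme, the error in $h_A$ can grow as slowly as we wish while the error in complexity remains $o(t)$. The next theorem shows that the error $\rho^*$ in Theorem~\ref{realize} is optimal for every $\rho$, already when $\kappa=0$.

\begin{theorem}\label{sharp}
For every tolerance $\rho$ there is a template $f$ such that $\limsup_{t\to\infty}K_t(A)/\rho^*(t)>0$ for every $A$ with $h_A=f+O(\rho)$.
\end{theorem}

It follows from Theorems~\ref{realize} and~\ref{converse} that the independence found in~\cite{BRS} is not special to the irrationality exponent. Call a set $\X$ of matrices a \emph{Diophantine class} if for each $A\in\X$ there is an unbounded tolerance $\rho$ such that $\X$ contains every $A'$ with $h_{A'}=h_A+O(\rho)$. Any condition on the upper and lower limits of the ratios $h_i(t)/t$ defines such a class. So, for instance, does any joint condition on the ordinary and uniform exponents. The singular matrices, which are those with $mt/d-h_1(t)\to\infty$ \cite{Dan}, are another example.

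\begin{theorem}\label{classes}
Let $\X$ be a non-empty Diophantine class. Then $\dim_H\X=\sup_{A\in\X}\dim(A)$ and $\dim_P\X=\sup_{A\in\X}\Dim(A)$. If $0\le b\le\dim(A)$ for some $A\in\X$, then $\X$ contains a Cantor-like set of Hausdorff dimension $b$ all of whose elements have effective Hausdorff dimension $b$. For the class $\{A:\omega(A)=\omega\}$, where $n/m\le\omega\le\infty$, such a set exists if and only if
\[
0\le b\le m(n-1)+\frac{m+n}{1+\omega}.
\]
\end{theorem}

The case $m=n=1$ of the last assertion gives both theorems of~\cite{BRS}, with one set and with ``all'' in place of ``almost all''.

As in~\cite{BRS}, the difficulty with non-computable data is that the points constructed may encode them. We use only a bounded number of bits about $f$ and $\kappa$ in a typical time interval of length $\rho$. From~\cite{DFSU} we take the ideas of following a template with a flag of sublattices, of removing small gaps by a convex hull, and of controlling errors by averaging. We add a discrete schedule that can be described briefly, and a passage to commensurable lattices that lets the tolerance grow. The proof of Theorem~\ref{realize} does not use the variational principle.

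\section{Lattices, Flags and Schedules}

In this section implied constants depend only on $d$. Norms are Euclidean. Let $P=\R^m\times0$ and $Q=0\times\R^n$, with orthogonal projections $\pi_P$ and $\pi_Q$. We have
\begin{equation}\label{shift}
g_tu_{A+2^{-t}B}=u_Bg_tu_A .
\end{equation}
So changing $A$ by $O(2^{-t})$ changes the lattices up to time $t$ by linear maps of bounded distortion. A tolerance is non-decreasing, and its slope after time $t>0$ is at most $(\rho(t)-1)/t$. Since $t\ge\rho(t)^2-1$, this gives
\begin{equation}\label{slow}
\rho(t+x)\le\rho(t)+x/(1+\rho(t))\qquad(t,x\ge0).
\end{equation}

The \emph{blocks} of a pattern are the intervals $(k_{i-1},k_i]$. A block is \emph{mixed} if $m_in_i>0$. An \emph{extension} of $(Z,s)$ is a pattern on $\{0,\dots,d\}$ that agrees with $s$ on $Z$. On an unmixed block all extensions coincide and are linear. The largest extension is
\[
\bar s_k=\min_{l\in Z}\,\bigl(s_l+\max(0,k-l)\bigr).
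\]
In each block it first rises and then stays level, so $\delta(Z,s)=\sum_k\bar s_k-m(m+1)/2$. Hence,
\begin{equation}\label{mono}
\text{if } Z'\subseteq Z \text{ and } s'\ge s \text{ on } Z', \text{ then } \bar s'\ge\bar s \text{ and } \delta(Z',s')\ge\delta(Z,s).
\end{equation}
We say that $(Z',s')$ \emph{follows} $(Z,s)$ if $\bar s'\ge s$ on $Z$.

A \emph{flag} on $Z$ is a nested family $(V_k)_{k\in Z}$ of subspaces of $\R^d$, where $V_k$ has dimension $k$. A \emph{polygon} is a vector $G=(G_0,\dots,G_d)$ with $G_0=0$. For $0<k<d$ we write $\Delta G_k=G_{k-1}-2G_k+G_{k+1}$, and $G$ is \emph{convex} if these numbers are non-negative. Thus $F(t)$ is a convex polygon with $\Delta F_k=f_{k+1}-f_k$. We fix the polygon $w_k=k(d-k)$, for which $\Delta w_k=-2$.

\subsection{Three Estimates}

For a subspace $V$ of dimension $k$, let $\alpha_1(V)\ge\dots\ge\alpha_k(V)$ be the singular values of $\pi_P|_V$, and let $\alpha_{k+1}(V)=0$.

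\begin{lemma}\label{growth}
If $v$ is the wedge product of a basis of $V$ and $x\ge0$, then
\[
\log|g_xv|=\log|v|+\sum_i\max\bigl(0,x+\log\alpha_i(V)\bigr)+O(1).
\]
\end{lemma}

\begin{proof}
Since $|g_xz|^2=|z|^2+(4^x-1)|\pi_Pz|^2$, we have $|g_xv|^2=|v|^2\prod_i(1+(4^x-1)\alpha_i^2)$. Each factor lies between $\max(1,4^x\alpha_i^2)$ and twice that number.
\end{proof}

The next lemma is an elementary case of quantitative non-divergence (compare~\cite{KM}). We will apply it to mixed blocks, with $m_i,n_i$ in place of $m,n$.

\begin{lemma}\label{nondiv}
Let $\Gamma\subset\R^d$ be a lattice of covolume $1$ with no non-zero vector shorter than $2^{-D}$, where $D\ge1$. Let $0<\epsilon<1$ and $\tau\ge d(D+1)$. The set of $X\in[0,1]^{m\times n}$ for which $g_\tau u_X\Gamma$ has a non-zero vector of length at most $r=\epsilon2^{m\tau/d}$ has measure $O(\epsilon^d+2^{d^2D-\tau/d})$.
\end{lemma}

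\begin{proof}
Such a vector comes from $z=(p,q)\in\Gamma$ with $|q|\le r$ and $|p+Xq|\le r2^{-\tau}\le2^{-\tau/d}\le|z|/2$. It follows that $|z|\ll|q|\le r$, and that each $z$ accounts for a set of $X$ of measure $O((r2^{-\tau}/|z|)^m)$. By Minkowski's second theorem the last minimum of $\Gamma$ is $O(2^{(d-1)D})$. So for $x\ge2^{(d-1)D}$ there are $O(x^d)$ lattice points of norm at most $x$. The sum of $|z|^{-m}$ over $0<|z|\le2^{(d-1)D}$ is therefore $O(2^{d^2D})$. By dyadic decomposition, the sum over the remaining $z$ with $|z|\ll r$ is $O(r^n)$. Multiplying by $(r2^{-\tau})^m$ gives the bound.
\end{proof}

\begin{lemma}\label{cover}
Let $(Z,s)$ be a pattern of rate $\delta$, let $(W_k)$ be a flag on $Z$, and let $\epsilon>0$. The set of $B\in[0,1]^{m\times n}$ such that $\alpha_{s_k+1}(u_BW_k)<\epsilon$ for all $k\in Z$ can be covered by $O(1+\epsilon^{-\delta})$ balls of radius $\epsilon$.
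\end{lemma}

\begin{proof}
We may assume that $\epsilon$ is small. We use the usual parametrization of a Schubert variety by frames. Complete the flag to one on $\{0,\dots,d\}$. For $1\le j\le n$, let $k(j)$ be the least $k\in Z$ with $k-s_k\ge j$, and let $l(j)=j+s_{k(j)}\le k(j)$. Consider the orthonormal frames $(z_1,\dots,z_n)$ with $z_j\in W_{l(j)}$. Given its predecessors, $z_j$ ranges over a sphere of dimension $s_{k(j)}$. So these frames form a compact manifold of dimension $\sum_js_{k(j)}=\delta$. Up to isometry it depends only on the pattern, and so it is covered by $O(\epsilon^{-\delta})$ sets of diameter $\epsilon$.

Let $B$ be as in the statement. Then $\pi_Pu_B$ has norm $O(\epsilon)$ on a subspace of $W_{k(j)}$ of codimension $s_{k(j)}$, and this subspace meets $W_{l(j)}$ in dimension at least $j$. Choosing $z_1,z_2,\dots$ in turn, we assign to $B$ a frame with $|\pi_Pu_Bz_j|\ll\epsilon$ for all $j$. Suppose that the frames of $B$ and $B'$ are within $\epsilon$ of each other. For $(p,q)$ in the span of the first frame, both $|p+Bq|$ and $|p+B'q|$ are $O(\epsilon|(p,q)|)$. Thus $|(p,q)|\ll|q|$ on that span, and $q$ ranges over all of $\R^n$. Hence $|B-B'|\ll\epsilon$.
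\end{proof}

\subsection{One Step of the Construction}

The constants $\eta$ and $C_0$ in the following definition are fixed in Lemma~\ref{step}.

\begin{definition}
A flag $(V_k)$ on $Z$ is a \emph{flag of the lattice} $\Lambda$ if each $V_k$ is spanned by vectors of $\Lambda$. Its \emph{polygon} $H$ is linear on blocks and has $H_k=\log\covol(\Lambda\cap V_k)$ for $k\in Z$. The \emph{quotient lattice} of a block $(k,l]$ is the orthogonal projection of $\Lambda\cap V_l$ to $V_l\cap V_k^\perp$. The flag \emph{fits} $(Z,s)$ if the following conditions hold.
\begin{itemize}
\item For each $k\in Z$, the first $s_k$ of the numbers $\alpha_i(V_k)$ exceed $1-\eta$, and the others are less than $\eta$.
\item For each block $(k,l]$, the non-zero vectors of the quotient lattice are longer than $2^{(H_l-H_k)/(l-k)-C_0}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{step}
There are a rational $\eta>0$ and integers $C_0,C_1,C_2\ge2$, depending only on $d$, with the following property. Let $(V_k)$ be a flag of $\Lambda$ that fits $(Z,s)$ and has polygon $H$. Let $(Z',s')$ be a pattern of rate $\delta$ that follows $(Z,s)$ and whose blocks are mixed or of length one. Suppose that $D\ge1$, that $|\Delta H_k|\le D$ for $k\notin Z'$, and that $\tau\ge C_2D$.

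Then there are at least $2^{\delta\tau-C_2}$ rational matrices $B$, of norm less than $C_1$ and at mutual distances greater than $6C_12^{-\tau}$, for each of which $g_\tau u_B\Lambda$ has a flag $(V'_k)$ that fits $(Z',s')$. This flag and its polygon $H'$ satisfy
\[
V_k'=g_\tau u_BV_k\quad(k\in Z\cap Z'),\qquad |H'_k-H_k-s'_k\tau|<C_1\quad(k\in Z').
\]
\end{lemma}

\begin{proof}
Constants written $O_0$ may depend on $C_0$. The others do not.

\subparagraph{Completing the flag.} In each quotient lattice choose a reduced basis, that is, one for which the product of the lengths is $O(\covol)$. Normalize these vectors to length one and list them block by block as $z_1,\dots,z_d$. Then $|\det(z_1,\dots,z_d)|\gg1$. Whatever the order within the blocks, the spaces $V_k=\operatorname{span}(z_1,\dots,z_k)$ form a flag of $\Lambda$ that extends the given one. The reduced basis of a block $(k,l]$ has lengths $2^{(H_l-H_k)/(l-k)+O_0(1)}$, so
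\begin{equation}\label{full}
\log\covol(\Lambda\cap V_k)=H_k+O_0(1)\qquad(0\le k\le d).
\end{equation}

For a set $N$ of $n$ indices, let $J_N=|\det(\pi_Qz_j)_{j\in N}|$. By Laplace expansion there is an $N$ with $J_N\gg1$. We claim that, if $\eta$ is small enough, $N$ has exactly $n_i$ elements in the $i$th block of $(Z,s)$. Otherwise, let $\eta\to0$ and take a limit of counterexamples $(z_1,\dots,z_d)$ with the same $Z$, $s$ and $N$. In the limit each $V_k$ with $k\in Z$ is the sum of an $s_k$-dimensional subspace of $P$ and a subspace of $Q$. So the vectors of the $i$th block, which span $V_{k_i}\cap V_{k_{i-1}}^\perp$, project into an $n_i$-dimensional subspace of $Q$. Since $J_N\ne0$, at most $n_i$ of their indices are in $N$. As $\sum n_i=n$, equality holds for every $i$, a contradiction. This fixes $\eta$.

\subparagraph{Changing the pattern.} Order each block so that the indices in $N$ come first. Then $k\mapsto k-|N\cap[1,k]|$ is the least extension of $s$. On the $i$th block it equals $\max(s_{k_{i-1}},s_{k_i}-k_i+k)$, so it is at most $\bar s'$. Let $N'=\{j:\bar s'_j=\bar s'_{j-1}\}$. Then $|N'\cap[1,k]|\le|N\cap[1,k]|$ for all $k$, so the elements $i$ of $N\setminus N'$ can be paired with the elements $j$ of $N'\setminus N$ in such a way that $i<j$. Exchange these pairs one at a time. By multilinearity, the determinant after an exchange is at least half the previous one in absolute value, either as it stands or after $z_j$ is replaced by $z_j+z_i$. This replacement changes no wedge product $z_1\wedge\dots\wedge z_k$. We arrive at $|z_j|\le2$ and $J_{N'}\gg1$.

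\subparagraph{The matrices.} From now on $i$ denotes an index outside $N'$ and $j$ an index in $N'$. There are $\delta$ pairs with $i<j$, and they include all pairs that lie in one block of $Z'$. Let $X=(X_{ij})$ have entries in $[0,\gamma]$ at these pairs and zeros elsewhere, and put $z_j(X)=z_j-\sum_iX_{ij}z_i$. For a small constant $\gamma$, the vectors $\pi_Qz_j(X)$ have determinant $\gg1$ in absolute value. So there is a unique matrix $B=B(X)$ with $u_Bz_j(X)\in Q$ for all $j$, and $|B|\ll1$. The vectors $\pi_Pu_Bz_i$ are bounded and have determinant $\gg1$ in absolute value, because $\det u_B=1$. For $B'=B(X')$ we have
\[
(B'-B)\pi_Qz_j(X)=\pi_Pu_{B'}z_j(X)=\sum_i(X'_{ij}-X_{ij})\,\pi_Pu_{B'}z_i ,
\]
and therefore $|B(X)-B(X')|\gg|X-X'|$.

\subparagraph{Verification.} Put $y_i=2^{-\tau}g_\tau u_Bz_i$ and $y_j=u_Bz_j(X)$. These vectors are bounded and have the same determinant as $z_1,\dots,z_d$. Each $y_j$ lies in $Q$, and each $y_i$ lies within $O(2^{-\tau})$ of $P$. For $k\in Z'$ let $V'_k=g_\tau u_BV_k$. Since
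\[
g_\tau u_B(z_1\wedge\dots\wedge z_k)=2^{s'_k\tau}\,y_1\wedge\dots\wedge y_k ,
\]
the first condition for fitting holds when $\tau$ is large, and \eqref{full} gives $H'_k=H_k+s'_k\tau+O_0(1)$.

The second condition is trivial for blocks of length one. For the others, note that
\[
g_\tau u_B\Bigl(\sum_ip_iz_i+\sum_jq_jz_j\Bigr)=\sum_i2^\tau\Bigl(p_i+\sum_jX_{ij}q_j\Bigr)y_i+\sum_jq_jy_j .
\]
So, in the coordinates given by the $z$'s and the $y$'s, the map induced on the quotient of a mixed block of $Z'$ is $g_\tau u_Y$, where $Y$ is the part of $X$ indexed by that block. Both coordinate systems have distortion $O(1)$. By \eqref{full} and the hypothesis on $\Delta H$, the quotient lattice of $\Lambda$ for this block has a basis whose Gram--Schmidt lengths agree up to factors $2^{O_0(D)}$. Scaled to covolume $1$, it has no non-zero vector shorter than $2^{-O_0(D)}$.

Now apply Lemma~\ref{nondiv} to each mixed block. Choose $\epsilon$ small in terms of $\gamma$ and $d$, then $C_0$ large in terms of $\epsilon$, and then $C_1$. If $\tau/D$ is large enough, the second condition holds in all blocks for a set of $X$ of measure at least $\gamma^\delta/2$. This set contains $2^{\delta\tau-O_0(1)}$ points $X$ whose matrices $B(X)$ are more than $6C_12^{-\tau}$ apart. (If $\delta=0$, there is one $X$ and no mixed block.) This fixes $C_2$. All the inequalities required of $B$ are strict, so we may replace each $B(X)$ by a nearby rational matrix.
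\end{proof}

\subsection{A Schedule for Following a Template}

\begin{lemma}\label{schedule}
Let $f$ be a template, $\rho$ a tolerance and $L\ge d^3$ an integer. There are integers $0=t_0<t_1<\cdots$, patterns $(Z_j,s^j)$ for $j\ge-1$, and convex polygons $G^j$ for $j\ge0$, as follows. Write $\tau_j=t_{j+1}-t_j$, let $\sigma_j$ be the least power of $d^2$ with $\sigma_j\ge\rho(t_j)$, and call $j$ a \emph{restart} if $j=0$ or $\sigma_j>\sigma_{j-1}$. Then, for all $j\ge0$:
\begin{itemize}
\item[(a)] $\tau_j/\sigma_j\in\{L,L^2,\dots,L^d\}$ and $G^j=F(t_j)+O(L^d\sigma_j)$.
\item[(b)] $(Z_j,s^j)$ follows $(Z_{j-1},s^{j-1})$, its blocks are mixed or of length one, and its rate $\delta_j$ is at least $\delta_f(t,\rho(t))$ for all $t\in[t_j,t_{j+1}]$.
\item[(c)] $G^j$ is linear on the blocks of $Z_{j-1}$, and $\Delta G^j_k\le\tau_j/L$ for $k\notin Z_j$.
\item[(d)] If $j+1$ is not a restart, then $G^{j+1}_k=G^j_k+s^j_k\tau_j$ for $k\in Z_j$.
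\end{itemize}
\end{lemma}

\begin{proof}
Put $T_j=L^d\sigma_j$ and $R_j=8dT_j$. Let $(Z_{-1},s^{-1})$ be the pattern of $f$ at time $0$ and resolution $0$. At a restart, let $G^j$ be the greatest convex minorant of $F(t_j)+R_jw$. For every $j$, write $e^j=G^j-F(t_j)$ and $U_j=\{k:e^j_k\ge R_jw_k\}$. We maintain the following conditions, which hold at restarts:
\begin{equation}\label{inv}
G^j\text{ is convex},\quad e^j_0=e^j_d=0,\quad \Delta G^j_k=0\text{ for }k\notin U_j,\quad e^j_k\le R_j(w_k+\tfrac12)\text{ for all }k.
\end{equation}
They imply $e^j\ge0$, since $e^j$ is concave between consecutive elements of $U_j$. This gives the estimate in~(a). For $k\in U_j\setminus\{0,d\}$ they also imply $\Delta e^j_k\le-R_j$, and so $\Delta F_k(t_j)\ge R_j$. Hence
\begin{equation}\label{gap}
\Delta F_k>2T_j\text{ on }[t_j,t_j+3T_j]\qquad(k\in U_j\setminus\{0,d\}).
\end{equation}

\subparagraph{Recursion: step $j$.} There are only $d-1$ numbers $\Delta G_k^j$, so we can choose $\tau_j$ as in~(a) such that none of them lies in $(\tau_j/L,\tau_j]$. Call $k$ \emph{protected} if $k\in\{0,d\}$ or $\Delta G^j_k>\tau_j$. Protected indices lie in $U_j$. By \eqref{gap}, the numbers $s_k=F'_k(t_j+2T_j)$ form a pattern on $U_j$. Between each two consecutive protected indices, take the greatest convex minorant of $(s_k)_{k\in U_j}$. Together these minorants form a polygon $\hat s$. Let $Y_j=\{k\in U_j:\hat s_k=s_k\}$. This set contains the protected indices, and $\hat s$ is linear on its blocks. Let $\hat G$ agree with $G^j$ on $Y_j$ and be linear on the blocks of $Y_j$. Put
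\[
G^+=\hat G+\tau_j\hat s,\qquad e^+=G^+-F(t_{j+1}).
\]
If $j+1$ is not a restart, let $G^{j+1}=G^+$. Finally, obtain $(Z_j,s^j)$ from $(Y_j,s)$ by adding the interior points of the unmixed blocks, with their only possible values. This changes neither the extensions nor the rate.

\subparagraph{Verification of \eqref{inv}.} We check it for $G^+$ and $e^+$, with the constant $R_j$. For $k\notin Y_j$ we have $0\le\Delta G^j_k\le\tau_j/L$. This gives the second part of~(c), and also
\[
0\le\hat G_k-G^j_k\le d^2\tau_j/L\le\tau_j/d\qquad(0\le k\le d).
\]
On $Y_j$ we have $\Delta\hat G_k\ge\Delta G^j_k$. Further, $\Delta\hat s_k\ge0$ at unprotected indices and $\Delta\hat s_k\ge-1$ at protected ones. So $G^+$ is convex. Clearly $e^+_0=e^+_d=0$. For $k\in Y_j$, the convexity of $F_k$ on the interval in \eqref{gap} gives $e^+_k\ge e^j_k\ge R_jw_k$. Since $G^+$ is linear on the blocks of $Y_j$, the third condition follows.

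For all $k$ we have $G_k^+-G_k^j\le d\tau_j$. So $e_k^+\le R_jw_k+dT_j$ when $k\notin U_j$. Now let $k\in U_j$. If $k\notin Y_j$, then $\hat s_k\le s_k-1/d$, because $\hat s_k$ is a fraction with denominator at most $d$. So $G^+_k-G^j_k\le s_k\tau_j$ whether or not $k\in Y_j$, and
\[
e^+_k-e^j_k\le\int_{t_j}^{t_{j+1}}\bigl(F'_k(t+2T_j)-F'_k(t)\bigr)\,dt .
\]
Let $i$ be least such that $\sigma_i=\sigma_j$ and $k\in U_i\cap\dots\cap U_j$. Either $i$ is a restart or $k\notin U_{i-1}$, so $e^i_k\le R_jw_k+dT_j$. The integral over $[t_i,t_{j+1}]$ is at most $2mT_j$, since $0\le F'_k\le m$. Summing over the steps from $i$ to $j$ gives $e^+_k\le R_jw_k+3dT_j$, which proves the last condition.

\subparagraph{Verification of (b), (c) and (d).} For $t\in[t_j,t_{j+1}]$, \eqref{slow} gives $\rho(t)\le T_j$. By \eqref{gap}, the pattern of $f$ at time $t$ and resolution $\rho(t)$ is defined on a superset of $Y_j$, and it is at most $s$ on $Y_j$. The bound on the rate follows from \eqref{mono}. Next let $(Z^*,s^*)$ be the pattern of $f$ at resolution $0$ and time $t_{j-1}+2T_{j-1}$, or time $0$ if $j=0$. This time lies in $[t_j,t_j+2T_j]$, so \eqref{gap} and \eqref{mono} give $\bar s^j\ge\bar s^*$. Since $\bar s^*$ is an extension of $(Z_{j-1},s^{j-1})$, this proves~(b).

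The first part of~(c) is clear unless $j$ is a restart. In that case, suppose $\Delta G^j_k>0$. The minorant touches $F(t_j)+R_jw$ at $k$, so $\Delta F_k(t_j)>2R_j$. If $j=0$, this gives $k\in Z_{-1}$. If $j>0$, the polygon $G^+$ of step $j-1$ has $0\le e^+\le d^2R_{j-1}\le R_j$. So $\Delta G^+_k>0$, and $k\in Y_{j-1}$.

Condition~(d) holds on $Y_j$ by definition. No $k\in U_j$ is interior to an unmixed block of $Y_j$, since there $s_k=\hat s_k$ would be forced. So $\hat G=G^j$ on such blocks, and~(d) holds on all of $Z_j$.
\end{proof}

\section{Cantor Sets with Prescribed Minima and Complexity}

We now apply Lemma~\ref{step} along the schedule. This yields a tree of matrices of small enough complexity. We then prune the tree so that the complexity is large enough on every path.

\begin{proof}[Proof of Theorem~\ref{realize}]
Take the schedule of Lemma~\ref{schedule}, with $L$ to be chosen in terms of $d$. Define $\theta_j\in\{0,1\}$ recursively by letting $\theta_j=1$ exactly when $\sum_{i<j}\theta_i\delta_i\tau_i<\kappa(t_j)$. By admissibility and~(b), $0\le\kappa(t_{j+1})-\kappa(t_j)\le\delta_j\tau_j$. So this sum stays within $mn\max_{i<j}\tau_i$ of $\kappa(t_j)$. Put $\ell_j=0$ if $\delta_j=0$, and $\ell_j=\max(2,\theta_j\delta_j\tau_j-C_2)$ otherwise. Let $S_j=\sum_{i<j}\ell_i$.

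A node of level $j$ consists of a rational matrix $A_j$, a lattice $\Gamma_j\subset\Q^d$, and a flag of $\Lambda_j=g_{t_j}u_{A_j}\Gamma_j$ that fits $(Z_{j-1},s^{j-1})$. We ensure that its polygon $H^j$ satisfies
\begin{equation}\label{track}
|H^j_k-G^j_k|\le d+C_3w_k\qquad(0\le k\le d),
\end{equation}
where $C_3$ depends on $d$ but not on $L$.

\subparagraph{Initialization and restarts.} Begin with $A_0=0$, the lattice $\Z^d$, and a flag of coordinate subspaces that fits $(Z_{-1},s^{-1})$. Whenever $j$ is a restart, including $j=0$, modify each new node of level $j$ as follows. Take a basis of its lattice adapted to its flag, and multiply the vectors of each block by a common integer power of $2$. Choose the power so that the slopes of $H^j$ and $G^j$ on that block have the same integer part. The subspaces are unchanged and the quotient lattices are only rescaled, so the flag still fits. By~(c), we now have $|H^j_k-G^j_k|\le d$.

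\subparagraph{Recursion: level $j+1$.} By~(c) and \eqref{track}, $|\Delta H^j_k|\le\tau_j/L+4d+C_3d^2$ for $k\notin Z_j$. Since $\tau_j\ge L$, if $L$ is large then Lemma~\ref{step} applies to $\Lambda_j$, the pattern $(Z_j,s^j)$ and $\tau_j$, and it provides at least $2^{\ell_j}$ matrices. Its conclusion is a computably enumerable condition on rational data. By a fixed search procedure, find $2^{\ell_j}$ matrices $B$ and flags that satisfy it. The children of the node have these flags, with $A_{j+1}=A_j+2^{-t_j}B$ and $\Gamma_{j+1}=\Gamma_j$. By \eqref{shift}, $\Lambda_{j+1}=g_{\tau_j}u_B\Lambda_j$. If $j+1$ is a restart, modify the children as above.

\subparagraph{Verification of \eqref{track}.} Suppose that $j+1$ is not a restart. In this paragraph implied constants depend only on $d$, and not on $L$ or $C_3$. Both polygons are linear on the blocks of $Z_j$, and $w$ is concave, so it suffices to treat $k\in Z_j$. The error at $k=0$ and at $k=d$ does not change. For any other $k\in Z_j$, let $i$ be least such that $\sigma_i=\sigma_j$ and $k\in Z_i\cap\dots\cap Z_j$. Along the branch in question,
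\begin{equation}\label{gain}
|H^i_k-G^i_k|\le d+C_3(w_k-1).
\end{equation}
This is clear if $i$ is a restart. Otherwise $k$ is interior to a block of $Z_{i-1}$. There $H^i-G^i$ is linear, and the chord of $w$ passes at least $1$ below $w_k$.

At levels $i+1,\dots,j+1$, the $k$th members of the flags come from one sublattice of $\Gamma_j$. Let $v$ be the wedge product of a basis of it. Since $|A_l-A_{j+1}|\le2C_12^{-t_l}$, \eqref{shift} and Lemma~\ref{growth} give
\[
H^l_k=\log|g_{t_l}u_{A_{j+1}}v|+O(1)=\psi(t_l)+O(1)\qquad(i<l\le j+1),
\]
where $\psi$ is convex and piecewise linear with integer slopes. By Lemma~\ref{step}, $\psi(t_{l+1})-\psi(t_l)=s^l_k\tau_l+O(1)$ for $i<l\le j$. By~(b), $s^l_k$ is non-decreasing in $l$. So these steps fall into at most $m+1$ runs, on each of which $s^l_k$ has a constant value $s$. If $L$ is large, the slope of $\psi$ is at least $s$ after the first step of a run, and at most $s$ before its last step. In between it equals $s$. Thus each run contributes a total error $O(1)$, whatever its length. Including step $i$ and using~(d),
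\[
H^{j+1}_k-H^i_k=\sum_{l=i}^js^l_k\tau_l+O(1)=G^{j+1}_k-G^i_k+O(1).
\]
Let $C_3$ be the last implied constant. Then \eqref{gain} gives \eqref{track} at level $j+1$. We now fix $L$. From here on, constants may depend on $d$ and $f(0)$.

\subparagraph{The set $E$.} To a node of level $j$ attach the closed ball with center $A_j$ and radius $2C_12^{-t_j}$. The balls of its children lie inside it, and distinct balls of level $j$ are more than $2C_12^{-t_j}$ apart. Let $\nu$ be the measure that gives mass $2^{-K(r)}$ to each rational matrix $r$. Its total mass is at most $1$. Whenever $\ell_j>0$, keep only half of the children of each node of level $j$, namely those whose balls have the least $\nu$-measure. Let $E$ be the Cantor-like set defined by the remaining tree. It is perfect unless $\delta_j=0$ for all large $j$.

Fix $A\in E$, the branch that leads to it, and $t\in[t_j,t_{j+1}]$. We have $|A-A_j|\le\frac32C_12^{-t_j}$. By~(a) and \eqref{slow}, each step increases $\rho^*$ by an amount bounded below, so $j=O(\rho^*(t))$. Hence
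\begin{equation}\label{sums}
S_j=\kappa(t)+O(\rho^*(t))\quad\text{and}\quad S_{j+2}=\kappa(t)+O(\rho^*(t)).
\end{equation}

\subparagraph{Verification: minima.} By~(a), \eqref{track} and Lemma~\ref{step}, the powers of $2$ used at a restart $i$ have exponents $O(\sigma_i)$. These bounds grow geometrically along the restarts. So $2^M\Z^d\subseteq\Gamma_j\subseteq2^{-M}\Z^d$ for an integer $M=O(\sigma_j)$. Therefore the minima of $g_tu_A\Z^d$ and of $\Lambda_j$ agree up to factors $2^{O(\sigma_j)}$.

By \eqref{full}, \eqref{track} and~(a), $\Lambda_j$ has a basis whose $i$th Gram--Schmidt length is $2^{f_i(t_j)+O(\sigma_j)}$. Since $f_1\le\dots\le f_d$, size reduction of this basis shows that the $i$th minimum is at most $2^{f_i(t_j)+O(\sigma_j)}$. The product of the minima is at least the covolume, so the matching lower bounds hold too. Hence $h_A(t)=f(t)+O(\rho(t))$.

\subparagraph{Verification: complexity and measure.} The unpruned tree up to level $j+2$ is computable from the following information. For each step $i$ we give the pattern, the ratio $\tau_i/\sigma_i$, the bit $\theta_i$, and whether $i$ is a restart. This takes $O(1)$ bits. For each restart we also give $\sigma_i$ and the integer parts of the slopes of $G^i$. There are $O(\log(2+t))$ restarts, and each takes $O(\log(2+t))$ bits. A further $S_{j+2}$ bits identify a node. Since $|A-A_{j+2}|\le2^{-t}$ for large $L$,
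\[
K_t(A)\le K(A_{j+2})\le S_{j+2}+O\bigl(j+\log^2(2+t)\bigr).
\]
In the other direction, the ball of a child that was kept at step $i$ has at most $2^{1-\ell_i}$ times the $\nu$-measure of the ball of its parent. So the ball of level $j$ around $A_j$ has $\nu$-measure at most $2^{j-S_j}$. It contains every rational matrix within $2^{-t}$ of $A$. Hence $K_t(A)\ge S_j-j$, and \eqref{sums} gives the estimate for $K_t(A)$.

The ball of radius $2^{-t}$ around $A$ meets only one ball of level $j$, and it contains the ball of level $j+2$ on our branch. Each remaining ball of level $i$ has $\mu$-measure $2^{-S_i+O(i)}$. So \eqref{sums} also gives the estimate for $\mu$. If $\rho$ is unbounded, the lower and upper local dimensions of $\mu$ at every point of $E$ are therefore $\liminf\kappa(t)/t$ and $\limsup\kappa(t)/t$. When these local dimensions are constant on $E$, they equal $\dim_HE$ and $\dim_PE$ \cite[Proposition~2.3]{Fal}.
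\end{proof}

\section{Successive Minima and the Growth of Complexity}

We turn to the converse. A wide gap between two minima singles out a subspace that can be computed from the digits of $A$ seen so far. Its rate of growth then restricts the next digits.

\begin{proof}[Proof of Theorem~\ref{converse}]
Implied constants may depend on $A$ and $f$. Let $t_0=0$, $\tau_j=\lceil\rho(t_j)/4\rceil$ and $t_{j+1}=t_j+\tau_j$. By \eqref{slow}, $\tau_{j+1}-\tau_j\in\{0,1\}$ and $j=O(\rho^*(t_j))$. Let $A_j=2^{-t_j}\lfloor2^{t_j}A\rfloor$, entry by entry, and let $x_j=(t_j,\tau_j,A_j)$. Then
\begin{equation}\label{digits}
K(x_j)=K_{t_j}(A)+O(\log(2+t_j)).
\end{equation}
We claim that
\begin{equation}\label{increment}
-O(1)\le K(x_{j+1})-K(x_j)\le\int_{t_j}^{t_{j+1}}\delta_f(t,\rho(t))\,dt+O(1).
\end{equation}
The first inequality holds because $x_j$ is computable from $x_{j+1}$ and one bit. The second is trivial when $\rho(t_j)$ is below a given constant, so assume that $\rho(t_j)$ is large.

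Let $I=[t_j,t_{j+1}]$. Let $Z$ consist of $0$, $d$ and those $k$ with $\Delta F_k(t)>\rho(t)$ for some $t\in I$. For these $k$ we have $\Delta F_k\ge\rho(t_j)/2$ throughout $I$. So $s_k=F'_k(t_{j+1})$ defines a pattern on $Z$. Let $\delta$ be its rate. For $t\in I$ we have $t\le t_{j+1}\le t+\rho(t)$, so convexity and \eqref{mono} give $\delta\le\delta_f(t,\rho(t))$.

Let $k\in Z\setminus\{0,d\}$. The gap $h_{k+1}-h_k$ is large on $I$. So the span $V_k$ of the integer vectors that realize the first $k$ minima is locally constant, and hence constant, on $I$. By \eqref{shift} and the size of the gap, $W_k=g_{t_j}u_{A_j}V_k$ is the span of the vectors that realize the first $k$ minima of $g_{t_j}u_{A_j}\Z^d$. Thus the flag $(W_k)$ is computable from $x_j$ and $Z$.

By Minkowski's second theorem, $\log\covol(g_tu_A(V_k\cap\Z^d))=F_k(t)+O(1)$ on $I$, and there $F_k$ has slope at most $s_k$. Suppose that $\alpha_{s_k+1}(g_{t_j}u_AV_k)=2^{-y}$ with $y<\tau_j$. By Lemma~\ref{growth}, the logarithm of this covolume increases by at least $(s_k+1)(\tau_j-y)-O(1)$ between $t_j+y$ and $t_{j+1}$. Hence $\tau_j-y=O(1)$. So in every case $\alpha_{s_k+1}(g_{t_j}u_AV_k)\ll2^{-\tau_j}$.

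The matrix $B=2^{t_j}(A_{j+1}-A_j)$ is within $O(2^{-\tau_j})$ of $2^{t_j}(A-A_j)$. By \eqref{shift}, there is an integer $C$, independent of $j$, such that
\[
\alpha_{s_k+1}(u_BW_k)<C2^{-\tau_j}\qquad(k\in Z).
\]
By Lemma~\ref{cover}, only $O(2^{\delta\tau_j})$ matrices with entries in $[0,1]\cap2^{-\tau_j}\Z$ satisfy these inequalities. They can be enumerated from $x_j$ and the pattern. So $x_{j+1}$ is described by a shortest program for $x_j$, followed by the pattern and an index of known length $\delta\tau_j+O(1)$. This proves \eqref{increment}.

On $[t_j,t_{j+1})$ let $\kappa'(t)=\theta_j\delta_f(t,\rho(t))$. By \eqref{increment}, we can choose $\theta_j\in[0,1]$ so that $\kappa(t_{j+1})-\kappa(t_j)=K(x_{j+1})-K(x_j)+O(1)$. Then $\kappa$ is admissible and $\kappa(t_j)=K(x_j)+O(j+1)$. Since $K_t(A)$ is monotone in $t$ and $\kappa$ is Lipschitz, the theorem follows from \eqref{digits}.
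\end{proof}

\section{Exponents and Effective Dimensions}

The remaining proofs use only templates with $f_2=\dots=f_d=(mt-f_1)/(d-1)$, in which $f_1(t)=mt/d$ except during a sequence of non-overlapping \emph{excursions}. In an excursion from $x$ with pause $\ell$, the function $f_1$ is constant on $[x,x+\ell]$. It then has slope $1$ until it meets the line $mt/d$, at time $x+d\ell/n$. At time $x+\ell$ it lies $m\ell/d$ below that line. For such a template, $\delta_f(t,0)=m(n-1)$ during the pauses, and $\delta_f(t,0)=mn$ at other times.

Given $\omega\in[n/m,\infty]$, let $\lambda=m(1+\omega)/d\ge1$. Put $\lambda_i=\lambda$ if $\lambda$ is finite, and $\lambda_i=i$ otherwise. Choose positive numbers $x_i$ and $y_i$ with $d\lambda_ix_i<y_i<x_{i+1}$, such that $y_i/(\lambda_ix_i)$ and $x_{i+1}/y_i$ tend to infinity. Let $f^\omega$ be the template whose pauses are the intervals $[x_i,\lambda_ix_i]$. Then $\liminf f^\omega_1(t)/t=m/(d\lambda)$. By \eqref{dani}, every $A$ with $h_A(t)=f^\omega(t)+o(t)$ has $\omega(A)=\omega$.

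\begin{proof}[Proof of Theorem~\ref{reals}]
Necessity is clear for $a=2$. For $a>2$ it comes from the spacing of fractions, as do the upper bounds for approximation on fractals in~\cite{PV}. Let $2<z<a$. For infinitely many $k$ there is a fraction with $2^k\le q<2^{k+1}$ and $|x-p/q|<2^{-zk}$. Distinct fractions with denominators below $2^{k+1}$ are more than $2^{-2k-2}$ apart. So, for large $k$, we can compute $p/q$ from $k$ and any rational number within $2^{-2k-4}$ of $x$. Thus
\[
K_{zk}(x)\le K_{2k+4}(x)+O(\log k)
\]
for infinitely many $k$, and $zb\le2c$. Now let $z$ tend to $a$.

Conversely, suppose that $b\le2c/a$. Take $m=n=1$, $f=f^{a-1}$ and any unbounded tolerance, so that $\lambda=a/2$. Let $\kappa$ have slope $0$ on $[x_i,\lambda_ix_i]$, slope $b$ on $[\lambda_ix_i,y_i]$, and slope $c$ elsewhere. Then $\kappa$ is admissible. Along the times $x_i$, $\lambda_ix_i$ and $y_i$, the ratio $\kappa(t)/t$ tends to $c$, $2c/a$ and $b$, respectively. It is monotone between these times, so its lower limit is $b$ and its upper limit is $c$. Let $E$ be given by Theorem~\ref{realize}. It is perfect, because $\delta_f(t,0)=1$ at arbitrarily large times. Its elements are irrational, because $h_1$ is bounded for a rational number. So they all have irrationality exponent $a$, and the four dimensions are as stated.
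\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We define $f$ in stages, and we attend to each integer $C\ge2$ at infinitely many stages. At such a stage, choose a large $t_0$ beyond the part of $f$ already defined. Put $\ell_i=5Cd\rho(t_i)$ and $t_{i+1}=t_i+d\ell_i$. Since $t_0$ is large, $\ell_i\le t_i$, and so $\rho(t_i+\ell_i)\le2\rho(t_i)$ by concavity. Each interval $[t_i,t_{i+1}]$ adds at most $5Cd^2$ to $\rho^*$. Choose $N$ so large that $\rho^*(t_N)\le6Cd^2N$.

For each $i<N$ we may insert or omit an excursion from $t_i$ with pause $\ell_i$. This gives $2^N$ ways to continue $f$ up to $t_N$. Say that $A$ obeys a continuation if $|h_1-f_1|\le C\rho$ on $[0,t_N]$. Suppose that $A$ and $A'$ obey different continuations. At some time $t_i+\ell_i$, their functions $h_1$ differ by at least $5C\rho(t_i)-4C\rho(t_i)\ge2$. By \eqref{shift}, this is impossible if $|A-A'|\le2^{1-t_N}$, for then the minima differ by a factor of at most $3$. So each rational matrix is within $2^{-t_N}$ of matrices obeying at most one continuation. Fewer than $2^N$ rational matrices have complexity less than $N$. We can therefore choose a continuation such that every $A$ obeying it satisfies
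\[
K_{t_N}(A)\ge N\ge\rho^*(t_N)/(6Cd^2).
\]
If $h_A=f+O(\rho)$, then for some $C$ this inequality holds at all the stages that attend to $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classes}]
Let $A\in\X$, and let $\rho$ be a tolerance as in the definition of a Diophantine class. Take a template $f$ with $h_A=f+O(1)$, and take $\kappa$ from Theorem~\ref{converse}. For each $\theta\in[0,1]$ the function $\theta\kappa$ is admissible. Theorem~\ref{realize} gives a Cantor-like set $E\subseteq\X$ with $\dim_HE=\theta\dim(A)$ and $\dim_PE=\theta\Dim(A)$, and every point of $E$ has these two effective dimensions. This proves the second assertion. With $\theta=1$ it shows that $\dim_H\X\ge\sup\dim(A)$ and $\dim_P\X\ge\sup\Dim(A)$. The reverse inequalities hold for every subset of a Euclidean space (see~\cite{LL}).

Now let $\X=\{A:\omega(A)=\omega\}$ and $\beta=m(n-1)+d/(1+\omega)$. Bovey and Dodson~\cite{BD} proved that $\{A:\omega(A)\ge\omega\}$ has Hausdorff dimension $\beta$. So $\dim(A)\le\beta$ for all $A\in\X$, by the first assertion. It remains to attain $\beta$. Apply Theorem~\ref{realize} to $f=f^\omega$, an unbounded tolerance, and $\kappa(t)=\int_0^t\delta_f(x,0)\,dx$. The ratio $\kappa(t)/t$ does not increase during the pauses and does not decrease at other times. At the times $\lambda_ix_i$ it tends to $m(n-1)+m/\lambda=\beta$. Hence every point of the resulting set lies in $\X$ and has effective Hausdorff dimension $\beta$.
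\end{proof}

\end{document}
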